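# Exact dynamics of mirror-symmetric Schelling models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the extended Schelling models of Vieira, Goles and Herrmann, two types of agents fill an $L\times L$ lattice, one of 32 rules decides who is unsatisfied, and unsatisfied agents of opposite types exchange places. Simulations classified 14 rules as chaotic. We solve the six of these that are mirror-symmetric, over times of order $L^2$. Five remain at infinite temperature, so that mean-field theory is exact for every local observable. The sixth, rule 11011, has a behavior absent from the classification. It passes through the Gibbs states of the Ising antiferromagnet, with a temperature obeying an explicit differential equation, and reaches Onsager's critical point at a time $\tau_cL^2$. For all rules, we also prove that the thermodynamic limit exists and that mirror symmetry is exact in it.

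## 1. Introduction

Schelling's model [1] shows how mild individual preferences can produce segregation. Vieira, Goles and Herrmann [2] extended it by letting satisfaction depend arbitrarily on the number of like neighbors. They sorted the resulting rules by simulation into chaotic, segregating, anti-segregating and sponge-forming ones. They gave heuristic arguments for a symmetry between each rule and its mirror image, and observed that mean-field theory appears exact for the chaotic rules that are their own mirror images. The exception was rule 11011, whose energy drifts upward on a time scale $L^2$.

Rigorous work on noiseless Schelling dynamics has concentrated on threshold rules and large neighborhoods [3–5], and a recent comparison of many rules [6] is numerical. We know of no proofs for the non-monotone rules of [2].

Here we prove the mirror symmetry, establish the exactness of mean-field theory up to the scale $L^2$, and determine which rules depart from it on that scale. Our main result is that rule 11011 cools itself through a family of exact equilibrium states until its correlation length diverges.

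We use Yau's relative entropy method [7] in a quasi-static setting (compare [8]). The obstacle is that the fast moves are kinetically constrained. They are the energy-conserving flips of the Q2R automaton [9], which have infinite frozen structures [10]. Unlike in the constrained gases of [11], no finite cluster can travel through every background. Hart and Nandkishore [12] argued that growing droplets, as in bootstrap percolation [13], melt typical configurations. We need a quantitative statement of this kind, and prove one using a device similar to Creutz's demon [14]. A multiscale argument then bounds the effect of frozen structures by $\eta\log(1/\eta)$, where $\eta$ is the relative entropy per site. This is just small enough to close the entropy estimate.

## 2. The models

Spins $\sigma_x=\pm1$ occupy the torus of even side $L$, with $V=L^2$ sites. The initial state is uniform among those with $\sum_x\sigma_x=0$. The field $h_x$ is the sum of the four neighboring spins, so $x$ has $k=2+\sigma_xh_x/2$ like neighbors. Under the rule $s=s_0s_1s_2s_3s_4$, the site is unsatisfied if $s_k=0$. We exclude the static rule 11111.

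Let $N_\pm$ count the unsatisfied spins of each sign. At each step one uniformly chosen unsatisfied spin of each sign is selected, the two are swapped, and time advances by $1/(N_++N_-)$, as in [2]. A swap is *adjacent* if the two sites are neighbors and *distant* otherwise. We write
$$\rho_u=(N_++N_-)/V,\qquad E=-\sum_{\langle x,y\rangle}\sigma_x\sigma_y .$$
Flipping the spin at $x$ changes $E$ by $2\sigma_xh_x$. A function $g$ is *local* if it depends on finitely many spins. The average of its translates over the torus is $\bar g$, and over a square $Q$ it is $\bar g_Q$.

Let $\nu_\beta$ be the Gibbs measure on $\mathbb Z^2$ with weights $e^{\beta E}$. This is the Ising antiferromagnet, and it is unique for $0\le\beta\le\beta_c=\frac12\log(1+\sqrt2)$. Under $\nu_0$ the spins are independent and fair. All proofs are in the Appendix.

### Mirror rules

The mirror image of $s$ is $s_4s_3s_2s_1s_0$. Let $\zeta_t$ be the process on $\mathbb Z^2$, started from $\nu_0$, in which each unsatisfied spin flips at rate 2.

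**Theorem 1.** *For every rule, local $g$ and $T<\infty$,*
$$\sup_{t\le T}|\bar g(\sigma(t))-\mathbb E g(\zeta_t)|\to0$$
*in probability as $L\to\infty$. In this limit, a rule and its mirror image have equal $\rho_u(t)$ and opposite $E(t)/V$ at every time.*

Unlike the argument in [2], this needs no assumption about fixed points. For rule 00001, $\zeta$ is the threshold voter model, which converges to a stationary law giving no weight to the constant configurations [15,16]. Hence rules 00001 and 10000 remain active as $t\to\infty$ in the thermodynamic limit.

### Chaotic steady states

For the seven mirror-symmetric rules, satisfaction depends only on $|h_x|$.

| Rule | Unsatisfied values of $\lvert h\rvert$ | $\rho_u$ under $\nu_0$ | State at time $\tau L^2$ |
|---|---|---|---|
| 00000 | 0, 2, 4 | 1 | $\nu_0$ |
| 10001 | 0, 2 | 7/8 | $\nu_0$ |
| 00100 | 2, 4 | 5/8 | $\nu_0$ |
| 01010 | 0, 4 | 1/2 | $\nu_0$ |
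| 10101 | 2 | 1/2 | $\nu_0$ |
| 01110 | 4 | 1/8 | not $\nu_0$ |
| 11011 | 0 | 3/8 | $\nu_{\beta(\tau)}$ for $\tau\le\tau_c$ |

**Theorem 2.** *For all seven rules, every local $g$ and every $T_L=o(L^2)$,*
$$\sup_{t\le T_L}|\bar g(\sigma(t))-\nu_0(g)|\to0$$
*in probability. For the first five rules in the table this also holds with $T_L=\tau L^2$, for every $\tau<\infty$. For the last two it fails for every $\tau>0$.*

### Annealed and critical states

Under rule 11011 a distant swap conserves $E$, and an adjacent swap raises it by 4. (The value 6 quoted in [2] should read 4: each of the two sites gains one unlike bond.) Let $e(\beta)$ be the energy per site of $\nu_\beta$, given by Onsager's formula [17]
$$e(\beta)=\coth2\beta\Big[1+\tfrac2\pi(2\tanh^22\beta-1)\,\mathrm K\Big(\tfrac{2\sinh2\beta}{\cosh^22\beta}\Big)\Big],$$
where $\mathrm K$ is the complete elliptic integral of the first kind. On $[0,\beta_c)$ the function $e$ is smooth and $e'>0$. For neighboring sites $x,y$, set
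$$\rho(\beta)=\nu_\beta(h_x=0),\qquad p(\beta)=\nu_\beta(\sigma_x\ne\sigma_y,\ h_x=h_y=0).$$
These are continuous and positive on $[0,\beta_c]$. Define $\beta(\tau)$ and $\tau_c<\infty$ by
$$\tau=\int_0^{\beta(\tau)}\frac{\rho(b)\,e'(b)}{32\,p(b)}\,db,\qquad \beta(\tau_c)=\beta_c. \tag{1}$$

**Theorem 3.** *Under rule 11011, for every local $g$,*
$$\sup_{0\le\tau\le\tau_c}\big|\bar g(\sigma(\tau L^2))-\nu_{\beta(\tau)}(g)\big|\to0$$
*in probability as $L\to\infty$.*

Equation (1) has a simple interpretation. In the state $\nu_\beta$ there are $2Vp$ possible adjacent swaps, each occurring at rate $4/(\rho V)$ and adding 4 to $E$. If equilibrium is maintained, then $de/d\tau=32p/\rho$. The work lies in proving that it is maintained.

Theorem 3 gives the scaling functions sampled in Fig. 4 of [2], up to $\tau_c$. Since $p(0)=9/128$ and $\rho(0)=3/8$, the energy per site starts as $6t/L^2$. At $\tau_c$ it equals $\sqrt2$, and the staggered correlations of the limiting state decay as $r^{-1/4}$ [18].

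The nearly constant $\rho_u$ reported in [2] describes only the initial stage. With $P_j=\nu_\beta(|h_0|=j)$,
$$\nu_\beta(h_0^2)=4P_2+16P_4,\qquad 2e(\beta)=2P_2\tanh2\beta+4P_4\tanh4\beta .$$
The critical correlations at displacements $(1,1)$ and $(2,0)$ are $2/\pi$ and $1-4/\pi^2$ [18]. Solving for $P_2$ and $P_4$ shows that $\rho_u$ falls from $3/8$ to
$$\rho(\beta_c)=5(\pi-1)/\pi^2-1\approx0.085 .$$

## 3. Conclusions

The six mirror-symmetric chaotic rules agree with mean-field theory at all times $o(L^2)$ and separate on the scale $L^2$. Five stay at infinite temperature, while rule 11011 reaches a critical point without any tuned parameter. The energy, introduced in [2] only as a diagnostic, turns out to be the Hamiltonian of the states that this rule visits.

We expect rule 11011 to continue into the ordered phase after $\tau_c$, but we have not proved this, because our estimates need exponential mixing. For the asymmetric rules other than 00001 and 10000, we establish the thermodynamic limit and the mirror symmetry, but not the long-time patterns.

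## Appendix

*Case I* is rule 11011. *Case II* comprises the first five rules of the table, always with $\beta=0$. The constants $C,c>0$ may change from line to line.

### A. Connecting configurations

Write $\sigma^x$ for $\sigma$ flipped at $x$, and $\sigma\approx\sigma'$ if finitely many flips at sites of zero field lead from $\sigma$ to $\sigma'$. On $\mathbb Z^2$ we compare energies only for configurations that differ at finitely many sites.

A *wall* in a word $\omega_0\dots\omega_n$ of signs is a pair of unequal consecutive letters. The word is *mixed* if it has between $1$ and $n-1$ walls. Flipping an interior letter whose neighbors differ moves a wall by one step. Therefore:

**(W)** Such flips connect any two words with the same length, first letter and number of walls.

**Lemma 1.** *Let $n\ge4$ and fix signs $r_i$. Allow an interior letter $\omega_i$ to flip unless $\omega_{i-1}=\omega_{i+1}=r_i$. Then any two mixed words with the same end letters are connected.*

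*Proof.* Their numbers of walls have equal parity. By (W), it suffices to pass from $k$ to $k+2$ walls when $1\le k\le n-3$. Arrange that $\omega_1=\omega_2=\omega_3=-r_2$. This uses at most one wall, between $\omega_0$ and $\omega_1$, and the others fit in the last $n-3$ places. Now flip $\omega_2$. ∎

A pattern $a_0$ on a finite set $A$ is a *controller* with *port* $I\subset A$ and *capacity* $K$ if there are patterns $a_q$ on $A$, for integers $|q|\le K$, with two properties.

1. The pattern $a_q$ differs from $a_0$ only at sites that lie, with all their neighbors, in $A\setminus I$. Its energy exceeds that of $a_0$ by $4q$.
2. For every configuration $\xi$ outside $A$ and every $y\in I$, we have $a_q\xi\approx(a_{q'}\xi)^y$, by flips in $A$, whenever the two sides have equal energy.

Compensating one flip changes the *charge* $q$ by at most 2. Call a column *$w$-rich* if every run of $w$ consecutive spins in it is mixed, and stays mixed after any one flip.

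**Lemma 2.** *Let a controller have port $\{0\}\times[1,n]$. Let $R=[1,m]\times[1,n]$ be disjoint from $A$, and let $3\le w\le n$. Suppose that columns $1,\dots,j$ of $R$ are $w$-rich in $\xi$, that $x$ lies in column $j$, and that $|q|\le K-2(wj+1)$. Then $a_q\xi\approx(a_{q'}\xi)^x$ by flips in $A\cup R$, with $q'$ fixed by conservation of energy.*

*Proof.* We use induction on $j$, the case $j=0$ being property 2. Take a vertical run of $w$ sites of $R$ containing $x$, and add one site at each end. Apply Lemma 1 to this word, with $r_i$ the spins immediately to its right. This gives a sequence of single flips inside the run leading from $\xi$ to $\xi^x$. The compensating charges stay within $2w$ of $q$.

At each step, the upper, lower and right neighbors of the spin to be flipped are not all equal. Its field therefore vanishes for one value of its left neighbor. If necessary, flip that neighbor using the induction hypothesis, then flip the spin, then restore the neighbor by reversing the induction hypothesis. ∎

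**Lemma 3.** *Let $\beta\le\beta_c$ and let $Q$ be a square of side $\ell$. There are a square $B\supset Q$ of side at most $C\ell$ and an event determined by $\sigma|_B$ with the following properties. Its $\nu_\beta$-probability, given any spins outside $B$, is at least $1-Ce^{-c\ell}$. On this event, any two configurations of equal energy that agree with $\sigma$ outside $Q$ are joined by zero-field flips in $B$.*

*Proof.* Let $\mathcal M$ be the family of laws under which each spin, given all the others, takes either value with probability at least $(1+e^{8\beta_c})^{-1}$. It contains $\nu_\beta$ and is preserved by conditioning on some spins. Under these laws, occurrences of a fixed pattern in disjoint places dominate independent trials.

*Good rectangles.* Let $N=4^k$ be large and $w=\lfloor\gamma N/10\rfloor$, where $\gamma\le1/2$ is a small constant. Then
$$2(3wN+1)+2w^2+4\le\gamma N^2. \tag{2}$$
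A rectangle with sides in $[N/4,3N]$ and area at least $N^2/4$ is *good* if:

- Every horizontal or vertical run of $w$ sites contains three disjoint pairs of opposite spins. The two sites of each pair are at distance 2, and their coordinates along the run are odd.
- It contains at least $16\gamma N^2$ *cells* of each sign. A cell is a site with even coordinates, at distance at least 3 from the complement, with $\sigma_xh_x=\pm2$.

For small $\gamma$, a rectangle fails to be good with probability at most $\delta_k=Ce^{-cN}$, uniformly in $\mathcal M$.

*Extending a controller.* Suppose that a good rectangle $R$ is attached, as in Lemma 2 or a rotation of it, to a controller of capacity $\gamma N^2$. Then $A\cup R$ is a controller of capacity $16\gamma N^2$, with any set of boundary sites of $R$ as its port.

Indeed, define its pattern of charge $q$ by flipping the first $|q|$ cells of the appropriate sign. The two sides of property 2 then differ in at most three sites of $R$. Flip these one at a time by Lemma 2, using (2). Richness holds throughout, because the three pairs avoid the cells and one of them survives any two further flips. The old controller ends at charge zero, since the energies agree.

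*Changing scale.* Call $[1,N]^2$ *armed* if it contains a controller with port $\{N\}\times(N/2,3N/4]$ and capacity $\gamma N^2$, and likewise for its translates. In $[1,4N]^2$, consider the four squares of side $N$ whose upper right corners $(a,b)$ lie in $\{N,2N\}^2$. To each associate the rectangles
$$(a,3N]\times(b-\tfrac N2,\,b-\tfrac N4],\qquad(2N,3N]\times(b-\tfrac N4,\,3N],\qquad(3N,4N]\times(2N,3N].$$
If one of the four squares is armed and its three rectangles are good, three extensions show that $[1,4N]^2$ is armed.

Let $b_k$ be the infimum, over $\mathcal M$ and over positions, of the probability that a square of side $4^k$ is armed. Each small square is disjoint from its own rectangles, so
$$b_{k+1}\ge(1-12\delta_k)\big(1-(1-b_k)^4\big). \tag{3}$$

*A first controller.* Let $f$ be the periodic sequence $++--$. Fill $A=[-n,N]\times[1,N]$ with the spins $f(x_1+x_2)$. For a site $y$ of the port $\{N\}\times(N/2,3N/4]$, follow row 2 to column $N-1$, go up to the row of $y$, and take two steps to the right.

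Each interior site of this path has two neighbors off the path, and they are opposite because $f(i+1)=-f(i-1)$. So wall moves along the path are zero-field flips, and the energy is twice the number of walls plus a constant. Define $a_q$ by rewriting the part $-n<x_1<0$ of row 2 to have $2q$ more walls. By (W), this is a controller, of capacity $\gamma N^2$ if $n$ is large.

Now change scale repeatedly, with $a=b=2N$ and good rectangles. These lie to the right of the current square, so they avoid $A$, and eventually the square contains $A$. Thus $b_k>0$ for arbitrarily large $k$.

For small $\delta$, iterates of $b\mapsto(1-\delta)(1-(1-b)^4)$ from any $b>0$ converge to a fixed point that tends to 1 as $\delta\to0$. Hence (3) gives $b_k\to1$. It also gives $1-b_{k+1}\le(1-b_k)^4+12\delta_k$. By induction, $1-b_k\le\frac12e^{-c4^k}$ for large $k$ and some small $c$.

*Conclusion.* Choose $N\le C\ell$ with $w\ge\ell$. Place a square of side $N$ so that $Q$ lies in the $N\times N/4$ rectangle attached to its port. With the required probability, the square is armed and the rectangle is good. The columns of the rectangle are then $3w$-rich whatever $Q$ contains, since each run of $3w$ sites includes a run of $w$ sites that misses $Q$. Change the spins of $Q$ one at a time by Lemma 2. The charge never exceeds $2w^2$ in absolute value, which (2) allows, and it ends at zero. ∎

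The *$Q$-class* of $\sigma$ consists of the configurations that agree with $\sigma$ outside $Q$, have the same magnetization in $Q$, and have the same energy (case I) or the same energy modulo 8 (case II). Call $Q$ *free* if any two members of this class are joined by finitely many distant swaps.

**Lemma 4.** *In cases I and II, Lemma 3 holds with the conclusion that $Q$ is free.*

*Proof.* We first join two members of the class by single flips of unsatisfied spins. In case I this is Lemma 3.

In case II, put $\tilde\sigma=\sigma$ for rule 01010, and $\tilde\sigma_x=f(x_1)\sigma_x$ for the other four rules. In the latter case the product of the four neighbors of each site changes sign, so $|h_x|=2$ exactly when $\tilde h_x\in\{0,\pm4\}$. For all five rules, therefore, sites with $\tilde h_x\in\{0,\pm4\}$ are unsatisfied. Moreover, any two flips change $E-\tilde E$ by a multiple of 8. So the values of $\tilde E$ within a class differ by multiples of 8, of size at most $C\ell^2$.

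Except with probability $Ce^{-c\ell^2}$, a square $Q'\supset Q$ of side $C\ell$ contains enough sites with $\tilde\sigma_x\tilde h_x=4$, and with $\tilde\sigma_x\tilde h_x=-4$, to remove any such difference. We take these sites outside $Q$, adjacent neither to $Q$ nor to each other. After flipping them, apply Lemma 3 to $Q'$ and $\tilde\sigma$, whose law is $\nu_0$.

In both cases all flips lie in a square $B$. Except with probability $Ce^{-c\ell^2}$, a square larger by a constant factor contains $|B|$ unsatisfied spins of each sign outside $B$, adjacent neither to $B$ nor to each other. Pair each flip in $B$ with an opposite flip in this reservoir, undoing the latest outstanding reservoir flip whenever it has the required sign. Each pair is a distant swap. The net change of magnetization in $B$ is zero, so the reservoir is restored at the end. ∎

### B. Measures invariant under distant swaps

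A law $\mu$ on $\mathbb Z^2$ is *swap-invariant* if, for all non-adjacent $x,y$, exchanging their spins preserves $\mu$ on the event that they are opposite and unsatisfied. Let $\psi(\eta)=\eta\log(2+1/\eta)$, with $\psi(0)=0$. This function is increasing.

**Proposition 5.** *Fix $\beta_1<\beta_c$ and let $\beta\le\beta_1$. In case I or II, let $\mu$ be invariant under translations, global spin reversal and swaps, with specific relative entropy at most $\eta$ with respect to $\nu=\nu_\beta$. Let $g$ be local with $\nu(g)=0$. In case I, assume also that $\nu_b(g)=o(|b-\beta|)$ as $b\to\beta$. Then*
$$|\mu(g)|\le C\psi(\eta),$$
*where $C$ depends only on $\beta_1$ and on the support and supremum norm of $g$.*

*Proof.* We may assume $0<\eta\le1$.

*Step 1: equilibrium estimates.* Let $\mathcal P_t$ be the heat-bath semigroup of $\nu$, with generator $\sum_x(\mathsf E_x-1)$, where $\mathsf E_x$ is expectation given all spins except $\sigma_x$. After reversing one sublattice, this dynamics is monotone. We use the theorem of Martinelli and Olivieri [19]: for $\beta<\beta_c$, the monotonically coupled copies started from the two extremal states differ at a given site with probability at most $Ce^{-ct}$.

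Let $k_t(x)$ be the largest probability that copies started from some $\sigma$ and $\sigma^x$ differ at the origin at time $t$. Together with finite speed of propagation, the theorem gives
$$k_t(x)\le\min(Ce^{-ct},\,e^{Ct-|x|}).$$
The sum $\sum_xk_t(x)$ is submultiplicative in $t$ and continuous in $\beta$, so compactness makes the constants uniform on $[0,\beta_1]$. Writing $\delta_xF=\sup_\sigma|F(\sigma^x)-F(\sigma)|$, we have $\delta_x\mathcal P_tF\le\sum_yk_t(x-y)\delta_yF$.

A direct calculation gives
$$-\tfrac d{dt}\log\nu(e^{\mathcal P_tF})\le\sum_x(\delta_x\mathcal P_tF)^2 .$$
Integrating and using Young's convolution inequality, $\log\nu(e^{F-\nu(F)})\le C\sum_x(\delta_xF)^2$. Hence, if $\sum_x\delta_xF<\infty$ and $Q$ has side $\ell$,
$$\nu(|\bar F_Q-\nu(F)|>y)\le2e^{-c\ell^2y^2}. \tag{4}$$

Now take $F=\int_0^\infty\mathcal P_tg\,dt$. Then $\delta_xF\le Ce^{-c|x|}$ and $g=\sum_x(F-\mathsf E_xF)$. Denote the translates of $F$ by $F_x$. By translation invariance,
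$$\mu(g)=\mu(U),\qquad U=\sum_x(F_x-\mathsf E_0F_x).$$
Let $\varphi$ be $U$ with $\sigma_0$ set to $+1$. It satisfies $\delta_x\varphi\le Ce^{-c|x|}$. Since $\mathsf E_0U=0$,
$$U=\sum_{j\in\{0,\pm2,\pm4\}}(A_j^+-e^{-2\beta j}A_j^-),\qquad A_j^\pm=\varphi\,\mathbf 1\{h_0=j,\ \sigma_0=\pm1\}.$$
Each summand has $\nu$-mean zero.

*Step 2: an identity within a class.* Let $\langle\cdot\rangle$ be the uniform average over a $Q$-class. Flipping a plus spin with field $j$ changes the energy by $2j$ and the magnetization by $-2$. To stay in the class, we simultaneously flip $r\le5$ other spins, of the following kinds.

- In case I, take $|j|/2$ spins with field 2 and sign $-\operatorname{sgn}j$, and $|j/2-1|$ spins with field 0 and sign $\operatorname{sgn}(j-2)$.
- In case II, take one minus spin with $|h|=|j|$.

Let $B_1,\dots,B_r$ indicate that the origin is of these kinds, and let $B_i^*$ indicate the same field condition with the opposite spin. For distinct, pairwise non-adjacent sites of $Q$, the simultaneous flip is a bijection between the corresponding subsets of the class.

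Average over all choices of $r+1$ sites in $Q$. Coincident or adjacent choices form a fraction $O(\ell^{-2})$. The mean change in $\varphi$ is also $O(\ell^{-2})$, since $\sum_x\delta_x\varphi<\infty$. Omitting the subscript $Q$, we obtain
$$\Big\langle\bar A_j^+\prod_i\bar B_i-\bar A_j^-\prod_i\bar B_i^*\Big\rangle=O(\ell^{-2}). \tag{5}$$

Let $Y_Q$ be the largest deviation of these finitely many averages from their $\nu$-means. Note that $\prod_i\nu(B_i^*)/\nu(B_i)=e^{-2\beta j}$. Divide (5) by $\prod_i\nu(B_i)$ and expand around the means:
$$\Big\langle\bar A_j^+-e^{-2\beta j}\bar A_j^-+\nu(A_j^+)\sum_i\Big(\frac{\bar B_i}{\nu(B_i)}-\frac{\bar B_i^*}{\nu(B_i^*)}\Big)\Big\rangle=O\big(\ell^{-2}+\langle Y_Q^2\rangle\big).$$
Each function $B_i/\nu(B_i)-B_i^*/\nu(B_i^*)$ is either odd under global spin reversal or, in case I, a multiple of
$$\theta=\mathbf 1\{h_0=2,\sigma_0=1\}-e^{-4\beta}\,\mathbf 1\{h_0=2,\sigma_0=-1\}.$$
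Sum over $j$. We obtain a bounded function $Z$ and a bounded constant $\kappa$, both independent of $\mu$ and $Q$, such that
$$\mu(Z)=\mu(g)-\kappa\mu(\theta),\qquad|\langle\bar Z_Q\rangle|\le C\langle\ell^{-2}+Y_Q^2\rangle. \tag{6}$$
In case II, $\kappa=0$.

*Step 3: entropy bounds.* Suppose that $X$ depends on a square of side $\ell$, and that $\nu(e^X\mid\text{outside})\le1+\delta$ for all boundary conditions. Tiling a large box with translates and applying the entropy inequality gives $\mu(X)\le\ell^2\eta+\delta$.

First take $X$ to be $c\ell$ times the indicator that the event of Lemma 4 fails. This yields
$$\mu(Q\text{ is not free})\le C(\ell\eta+e^{-c\ell}). \tag{7}$$

Next, let $Y^\circ$ be $Y_Q$ evaluated with plus spins outside $Q$, so that $|Y^\circ-Y_Q|\le C/\ell$. Conditioning on the outside changes the law of $\sigma|_Q$ by a factor of at most $e^{C\ell}$. By (4), for large $C_1$ the function
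$$X=c\ell^2(Y^\circ)^2\,\mathbf 1\{(Y^\circ)^2>C_1/\ell\}$$
satisfies the hypothesis above with $\delta=e^{-\ell}$. Consequently
$$Y_Q^2\le C/\ell+R_Q,\qquad R_Q\ge0,\qquad\mu(R_Q)\le C(\eta+e^{-\ell}). \tag{8}$$

*Step 4: summing over scales.* Choose powers of two $\ell_0\asymp\log(2+1/\eta)$ and $\ell_1\asymp\ell_0/\eta$, with $\ell_1\ge\ell_0$, so that the exponentials in (7) and (8) are at most $\eta$ for $\ell\ge\ell_0$. Start with a square of side $\ell_1$. Divide each non-free square into four, stopping at side $\ell_0$. Call the free squares so obtained *selected*. By (7), the expected fraction of sites that they leave uncovered is at most $C\ell_0\eta$.

Whether $Q$ is selected depends only on the $Q$-class, since that class is contained in the class of every square containing $Q$. When $Q$ is free, $\mu$ is conditionally uniform on the class. To see this, partition the configurations according to which of countably many swap sequences realizes a given change in $Q$, and use swap invariance on each part.

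By (6) and (8), a square of side $\ell$ therefore satisfies
$$\big|\mu(\bar Z_Q\mathbf 1\{Q\text{ selected}\})\big|\le\frac C\ell\,\mu(Q\text{ selected})+C\eta\le C\eta .$$
For $\ell<\ell_1$, the last inequality follows from (7), because the parent of a selected square is not free. For $\ell=\ell_1$ it follows from the choice of $\ell_1$. There are $O(\log(2+1/\eta))$ scales. Summing with the area weights gives
$$|\mu(g)-\kappa\mu(\theta)|\le C\psi(\eta). \tag{9}$$
This completes case II.

In case I, apply (9) to $\mu=\nu_b$. Its specific relative entropy is $O((b-\beta)^2)$, so both $\psi(\eta)$ and $\nu_b(g)$ are $o(|b-\beta|)$. On the other hand,
$$\nu_b(\theta)=\nu_b(h_0=2,\sigma_0=-1)\,(e^{-4b}-e^{-4\beta})$$
is of exact order $|b-\beta|$. Hence $\kappa=0$. ∎

### C. Proofs of Theorems 2 and 3

Use an auxiliary time $u$ in which every allowed swap occurs at rate 1. This leaves the sequence of configurations unchanged in law. Let $m_u$ be the law at time $u$, which is invariant under translations and spin reversal. Let $\pi_\beta$ be the Gibbs measure on the torus, with unrestricted magnetization, and let $H$ denote relative entropy.

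For a mirror-symmetric rule, a distant swap leaves both fields unchanged and so can be undone. It preserves $\pi_0$, and in case I it preserves every $\pi_\beta$. Set
$$\mathcal D(m)=\sum_{\sigma\to\sigma'\text{ distant}}\big(\sqrt{m(\sigma)}-\sqrt{m(\sigma')}\big)^2 .$$

**Lemma 6.** *Every local limit of translation-invariant laws $m$ with $\mathcal D(m)=o(V^2)$ is swap-invariant.*

*Proof.* By Cauchy–Schwarz, the sum of $|m(\sigma)-m(\sigma')|$ over all distant swaps is at most $V\mathcal D^{1/2}$. Fix non-adjacent sites $x,y$, unsatisfied and with spins $+,-$ respectively. Their exchange equals the swap of $(x,z)$ followed by that of $(z,y)$, for any unsatisfied minus spin $z$ at distance at least 2 from both.

If $N_-\ge\delta V+10$, average over these $z$, and also over translations of $(x,y)$. Each transition is used at most twice. Such configurations thus contribute at most $2\mathcal D^{1/2}/(\delta V)$ to $\sum_\sigma|m(\sigma)-m(\sigma^{xy})|$. By translation invariance, the others contribute at most $2(\delta+20/V)$. Let $L\to\infty$ and then $\delta\to0$. ∎

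**Lemma 7.** *Take a mirror-symmetric rule with $\beta=0$, or rule 11011 with $\beta\in[0,\beta_c]$. Given a local $g$ and $\delta>0$, there are $a,c>0$, independent of $\beta$, such that for large $L$ and every initial law $m$,*
$$\mathbb P_m\Big(\sup_{u\le a}|\bar g-\nu_\beta(g)|>\delta\Big)\le\frac{H(m|\pi_\beta)+1}{cV}.$$

*Proof.* The set $\mathcal B=\{|\bar g-\nu_\beta(g)|>\delta\}$ satisfies $\pi_\beta(\mathcal B)\le e^{-c_1V}$, uniformly in $\beta$. Otherwise, conditioning on a deviation of one sign along a sequence $\beta_L\to\beta$ would give a limit with zero specific relative entropy and the wrong mean of $g$. This contradicts the variational principle [20] and uniqueness.

Start from $\pi_\beta$, and consider the density with respect to $\pi_\beta$ at a point where it is maximal. Distant swaps cannot increase it there. The point has at most $2V$ predecessors under adjacent swaps, none of larger $\pi_\beta$-weight. The density is therefore at most $e^{2Vu}$.

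After entering $\mathcal B$, the chain stays there for a time $V^{-2}$ with probability at least $1/e$. So the probability of entering by time $a$ is at most $CV^2e^{(2a-c_1)V}$, which is at most $e^{-cV}$ for small $a$. The entropy inequality on path space finishes the proof. ∎

*Entropy estimate.* In case I, define $\beta_u$ by
$$\dot\beta_u=8p(\beta_u)/e'(\beta_u),\qquad\beta_0=0 .$$
It reaches $\beta_c$ at a finite time $u_c$. Fix $u_1<u_c$. In case II, put $\beta_u=0$ and take any finite $u_1$. Let $H(u)=H(m_u|\pi_{\beta_u})$, so that $H(0)=O(\log L)$.

For a bond $b$, let $S_b$ be the event that its adjacent swap is allowed, and let $S_b^*$ be the image of $S_b$ under that swap. In case I, the swap multiplies the Gibbs weight by $e^{4\beta}$. Differentiate $H$, using $\log y\le2(\sqrt y-1)$ for distant swaps and $\log y\le y-1$ for adjacent ones. Uniformly for $u\le u_1$, this gives
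$$\dot H(u)+\mathcal D(m_u)\le V\,m_u(W_u)+o(V), \tag{10}$$
where
$$W_u=\sum_b\big(e^{-4\beta_u}\mathbf 1_{S_b^*}-\mathbf 1_{S_b}\big)-\dot\beta_u\big(\varepsilon-e(\beta_u)\big).$$
The sum runs over the two bonds from the origin to $(1,0)$ and $(0,1)$, and $\varepsilon$ is their energy. The term $o(V)$ comes from replacing $\pi_\beta(E)/V$ by $e(\beta)$.

In case II, $\nu_0(W_u)=0$. In case I,
$$\nu_{\beta'}(W_u)=2p(\beta')\big(e^{4(\beta'-\beta_u)}-1\big)-\dot\beta_u\big(e(\beta')-e(\beta_u)\big)=o(|\beta'-\beta_u|),$$
by the choice of $\dot\beta_u$. Thus Proposition 5 applies to $W_u$, with a constant uniform in $u\le u_1$.

Set $y(u)=\limsup_LH(u)/V$, a bounded function. By (10), $\int_0^{u_1}\mathcal D(m_u)\,du\le CV$. The times at which $\mathcal D(m_u)>V^{3/2}$ therefore have measure tending to zero.

For fixed $u$, consider a local limit of $m_u$ along a subsequence with $\mathcal D(m_u)\le V^{3/2}$. It is swap-invariant by Lemma 6. By subadditivity of entropy, its specific relative entropy with respect to $\nu_{\beta_u}$ is at most $y(u)$. Proposition 5, (10) and Fatou's lemma now give
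$$y(u)\le C\int_0^u\psi(y(v))\,dv .$$
Since $\int_0^1d\eta/\psi(\eta)=\infty$, Osgood's lemma gives $y\equiv0$.

*Uniformity and change of clock.* Apply Lemma 7 from each point of a sufficiently fine finite grid of times. It follows that $\bar g\to\nu_{\beta_u}(g)$ in probability, uniformly on compact intervals in case II and uniformly on $[0,u_c]$ in case I. In case I the grid lies below $u_c$, and its last point controls $\bar g$ up to and slightly beyond $u_c$, because $a$ does not depend on $\beta$.

The original time $t(u)$ has compensator $\int_0^uN_+N_-/(N_++N_-)\,dv$, and its martingale part has variance at most $u/4$. Hence $t(u)/V$ converges uniformly to one quarter of the time integral of the limiting fraction of unsatisfied agents. In case I this gives $d\tau/du=\rho(\beta_u)/4$, which is (1). This proves Theorem 3 and the claim of Theorem 2 for case II.

The claim for $T_L=o(L^2)$ follows from Lemma 7 at $u=0$ and the same change of clock. Failure for rule 11011 on the scale $L^2$ follows from Theorem 3.

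For rule 01110, consider a $2\times2$ block made of two adjacent plus spins and two adjacent minus spins. Each of its sites has a like and an unlike neighbor, so the block never changes. Every adjacent swap turns two checkerboard blocks into blocks of this kind. By Lemma 7, adjacent swaps occur at rate at least $cV$ during a fixed initial interval of $u$. The density of these blocks thus exceeds its $\nu_0$ value by a positive amount at every $\tau>0$. ∎

### D. Proof of Theorem 1

We compare swaps with single flips, in the spirit of [3,4]. Let $r(t)$ be the probability that the origin is unsatisfied in $\zeta_t$. It is continuous, and $r(t)\ge r(0)e^{-10t}>0$. Introduce a time $v$ by $dt/dv=r(t)/4$. In this time, the unsatisfied spins of $\zeta$ flip at rate $r/2$. By spin reversal, $r/2$ is also the density of unsatisfied spins of each sign.

Run the swap process with rate $1/V$ per allowed pair, so that an unsatisfied spin $\pm$ flips at rate $N_\mp/V$. Fix a square $\Lambda$. On bounded intervals of $v$, a swap with both sites in $\Lambda$ has probability $O(|\Lambda|^2/V)$. Outside this event, couple the flips of the two processes in $\Lambda$ maximally. Their initial laws in $\Lambda$ agree as $L\to\infty$.

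Let $D(v)$ be the expected fraction of sites of $\Lambda$ at which they disagree, and let $d(v)=\sum_\pm\mathbb E|N_\pm/V-r/2|$. Comparing the rates gives
$$D(v)\le C\int_0^v(D+d)\,dv'+o(1),$$
where $o(1)$ refers to $L\to\infty$ followed by $\Lambda\uparrow\mathbb Z^2$. By translation invariance, Jensen's inequality and the spatial ergodicity of $\zeta$ at fixed times,
$$\mathbb E|\bar g-\mathbb Eg(\zeta)|\le\mathbb E|\bar g_\Lambda-\mathbb Eg(\zeta)|\le C_gD+o(1).$$
In particular $d\le CD+o(1)$, and Gronwall's lemma gives convergence at each $v$.

The convergence is uniform on bounded intervals, because swaps occur at rate at most $V$ and each changes $\bar g$ by $O(1/V)$. The original clock has compensator $\int N_+N_-/[V(N_++N_-)]\,dv$, which tends to $\int(r/4)\,dv$, and its martingale part has variance $O(1/V)$. This proves the first assertion.

Finally, multiplying each spin by $(-1)^{x_1+x_2}$ preserves $\nu_0$, replaces $k$ like neighbors by $4-k$, and reverses the energy. It therefore maps the process $\zeta$ of any rule to that of its mirror image. ∎
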